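\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{Main}}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\IN}{\mathbb{N}}

\title{Twins in critical graphs with small high vertex cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rabern's theorem that $K_\chi$ and $O_5$ are the only vertex critical graphs with chromatic number $\chi \geq 4$ and maximum degree at most $\chi-1+p$ in which every clique of vertices of degree at least $\chi$ has size at most $\frac{\chi+1}{p+1}-2$. We find a set of at least $2p+1$ twins of degree $\chi-1$, and then see by recoloring two vertices that a noncomplete critical graph has no larger such set. The only result assumed is Brooks' theorem.
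\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and $0 \in \IN$. We identify an induced subgraph with its vertex set, and write $N_A(v) := N(v) \cap A$, $N_A[v] := N[v] \cap A$ and $d_A(v) := |N_A(v)|$. Vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. A graph $G$ is \emph{vertex critical} if deleting any vertex lowers its chromatic number. Such a graph is connected and has minimum degree at least $\chi(G)-1$. Its vertices of degree $\chi(G)-1$ are \emph{low}, the others are \emph{high}, and $\HH(G)$ denotes the subgraph induced by the high ones.

We use Brooks' theorem in the following form.

\begin{thm}[Brooks \cite{Brooks} 1941]
If a connected graph of maximum degree at most $r$ is not $r$-colorable, then it is $K_{r+1}$, or $r=2$ and it is an odd cycle.
\end{thm}

So a vertex critical graph with $\chi \geq 4$ and no high vertex is complete. Kierstead and Kostochka \cite{KK} reached the same conclusion when $\chi \geq \Delta \geq 7$ and the high vertices are independent. Rabern \cite{RabernHigh} extended this to $\Delta \geq 6$, allowing high cliques of size $\lfloor \Delta/2 \rfloor - 2$. At $\Delta=5$ there is an exception. To build $O_n$, take $K_n - xy$ and a disjoint $K_{n-1}$, divide the latter into two sets as evenly as possible, and join $x$ to one set and $y$ to the other. This graph is vertex critical with chromatic number $n$. In $O_5$ the high vertices are $x$ and $y$, and every low vertex is adjacent to at least one of them.

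\begin{thm}[Kostochka, Rabern and Stiebitz \cite{KRS} 2012]
If $G$ is vertex critical, $\chi(G) \geq \Delta(G) \geq 5$ and $\HH(G)$ has no edge, then $G$ is complete or $G = O_5$.
\end{thm}

Kostochka and Yancey \cite{KY} gave another proof, using their lower bound on the number of edges in a critical graph. Our subject is the following common generalization of these results. It is stated in \cite{Rabern} with the assumption $\chi(G) \geq \Delta(G)+1-p \geq 4$, which implies the one used here.

\begin{mainthm}[Rabern \cite{Rabern} 2012]
Let $p \in \IN$, and let $G$ be vertex critical with $\chi(G) \geq 4$, $\Delta(G) \leq \chi(G)-1+p$ and $\omega(\HH(G)) \leq \frac{\chi(G)+1}{p+1}-2$. Then $G$ is complete or $G=O_5$.
\end{mainthm}

Like Rabern, we find a dense subgraph by moving low vertices between the parts of a partition, and then try to color it. Both stages become simpler. In \cite{Rabern} the moves are run until they return to an earlier component, and most of the work lies in reconstructing the configuration where this happens. We prove one local statement instead, that the low vertices of an obstruction are twins, by a descent that leaves no final configuration to analyze. In the second stage, \cite{Rabern} sets up a list coloring problem and estimates list sizes over a maximal independent set, with a correction for induced paths. We delete only the twins and read off two pigeonhole inequalities from a single coloring of the rest. These inequalities also settle all but the boundary case of the question that ends \cite{Rabern}; see Corollary \ref{Strict}.

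We keep from \cite{Rabern} the alternation between two parts, the double move in the proof of Lemma \ref{Twins}, and the identification argument that produces $O_5$. Recoloring with unused colors, as in Lemma \ref{Recolor}, also occurs in Wang's proof of the Borodin--Kostochka conjecture \cite[Lemma 2.5]{Wang}.

\section{Partitioning}

Throughout this section, $G$ is vertex critical with $\chi(G)=q+1$, and $p,h$ are positive integers such that
\begin{equation}\label{Setting}
\Delta(G) \leq q+p, \qquad \omega(\HH(G)) \leq h, \qquad q \geq (p+1)(h+1).
\end{equation}
Write $q = r_1 + \cdots + r_{p+1}$ with integers $r_i \geq h+1$. An \emph{obstruction} of a partition $(V_1, \ldots, V_{p+1})$ of $V(G)$, with empty parts allowed, is a component of some $G[V_i]$ that is not $r_i$-colorable. Every partition has one, since $\chi(G)>q$. A partition is \emph{optimal} if it minimizes
\[ f := \sum_i \bigl( |E(G[V_i])| - r_i|V_i| \bigr) \]
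and, subject to that, has the fewest obstructions. The function $f$ comes from Lov\'asz \cite{Lovasz}, and the method of passing an obstruction from part to part from Catlin \cite{Catlin} and Mozhan \cite{Mozhan}. Our first lemma collects the standard facts.

\begin{lem}\label{Move}
Let $A \subseteq V_i$ be an obstruction of an optimal partition.
\begin{enumerate}
\item[(a)] $A$ is $r_i$-regular, is complete or an odd cycle, and contains two adjacent low vertices.
\item[(b)] Moving a low vertex $v \in A$ to any other part gives an optimal partition in which $v$ again lies in an obstruction.
\end{enumerate}
\end{lem}

\begin{proof}
For $v \in A$ put $e_j := d_{V_j}(v) - r_j$. Moving $v$ to $V_j$ changes $f$ by $e_j-e_i$, so $e_i$ is the least of these $p+1$ integers. Their sum is $d(v)-q \leq p$, so $e_i \leq 0$. By Brooks' theorem, $A$ is $K_{r_i+1}$, or $r_i=2$ and $A$ is an odd cycle. In the first case $A$ has at least $r_i+1-h \geq 2$ low vertices. In the second, $h=1$ and the high vertices are independent, so the low vertices of the odd cycle are not. This gives (a).

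If $v$ is low, then the $e_j$ have sum $0$ and minimum $e_i=0$. So all vanish, and the move preserves $f$. It destroys the obstruction $A$, since $A-v$ is $r_i$-colorable. By optimality it must create another, and the only candidate is the new component of $v$. This gives (b).
\end{proof}

Suppose that $v$ moves to $V_j$ as in (b), creating the obstruction $B$. Then $D := B-v$ is connected, so it was a component of $G[V_j]$. We say that $v$ \emph{lands on} $D$. As $B$ is $r_j$-regular,
\begin{equation}\label{Land}
N_{V_j}(v) = \{ u \in D \mid d_D(u) < r_j \}.
\end{equation}
Thus one neighbor of $v$ in $V_j$ determines where $v$ lands, and with it all the neighbors of $v$ in $V_j$. In particular, if $x$ has left an obstruction $A$, then any vertex landing on $A-x$ has neighborhood $N_A(x)$ there.

\begin{lem}\label{Twins}
In an obstruction of an optimal partition, any two low vertices are twins.
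\end{lem}

\begin{proof}
Let $U$ be the union of two parts. We move vertices only between these two parts, so $U$ stays fixed. Call an obstruction in $U$ \emph{mixed} if it has low vertices $a,b$ with $N_U[a] \neq N_U[b]$. Since the two parts are arbitrary, it is enough to rule out mixed obstructions.

\smallskip
\noindent\textbf{Claim.} \emph{If $x,u$ are adjacent low vertices of a mixed obstruction $A$, then no low vertex $w \in U \setminus A$ is adjacent to all of $N_A(x)$.}
\smallskip

Such a $w$ would lie in the other part and have at least two neighbors in $A$. Given any low $z \in N_A(w)$, we can move $z$, which puts $w$ in an obstruction, and then move $w$, which lands on $A-z$. Hence $N_A(w) = N_A[z]$. Taking $z=u$ shows that $w$ is adjacent to $x$. So we may also take $z=x$, and $N_A[u] = N_A(w) = N_A[x]$. This is impossible in a cycle of length more than three, so $A$ is complete and $w$ is adjacent to all of $A$. By \eqref{Land}, the low vertices of $A$ then have the same neighbors in the part containing $w$. So $A$ is not mixed, and the claim follows.

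Suppose that $A_1$ is mixed. For $n=1,2,\ldots$, choose a low vertex $x_n \in A_n$ with a low neighbor in $A_n$, move it, and let $A_{n+1}$ be the obstruction it creates. By Lemma \ref{Move}(a) we can always take $x_{n+1} \neq x_n$. If $A_n$ is mixed, then so is $A_{n+1}$, since otherwise $x_{n+1}$ would be adjacent to all of $N_{A_n}(x_n)$, against the claim. So every $A_n$ is mixed.

Choose $m<n$ with $x_m=x_n$ and $n-m$ least. The departure of $x_{m+1}$ leaves $x_m$ in the component $D := A_{m+1}-x_{m+1}$, which is not an obstruction and stays unchanged until a vertex lands on it. Since $x_m$ moves again at step $n$, some $x_\ell$ with $m+1<\ell<n$ lands on $D$. This vertex is adjacent to all of $N_{A_{m+1}}(x_{m+1})$ and is not in $D$, so the claim forces $x_\ell = x_{m+1}$. That contradicts the choice of $m$ and $n$.
\end{proof}

The consequence we need is essentially \cite[Corollary 3.2]{Rabern}.

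\begin{cor}\label{Structure}
There is a nonempty set $T$ of low vertices with a common closed neighborhood $Q$ such that $Q \setminus T$ is a union of $p+1$ possibly empty cliques of high vertices.
\end{cor}

\begin{proof}
Take a low vertex $v$ in an obstruction of an optimal partition. For each $j$, let $B_j$ be the obstruction containing $v$ when $v$ is placed in $V_j$. Each $B_j$ contains a pair of twins and is therefore complete. So $Q := N[v]$ is the union of the cliques $B_j$. Let $T$ consist of the low vertices of $Q$, and apply Lemma \ref{Twins} to each $B_j$.
\end{proof}

\section{Coloring}

We now bound the number of twins from above.

\begin{lem}\label{Recolor}
Let $G$ be vertex critical and not complete, with $\chi(G)=q+1$ and $\Delta(G) \leq q+p$. Let $T$ be a set of $t \geq 1$ low vertices with a common closed neighborhood $Q$, and put $H := Q \setminus T$. Then
\begin{enumerate}
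\item[(a)] no $q$-coloring of $G-T$ repeats a color on $H$;
\item[(b)] $H$ is not a clique, and $t \leq 2p+1$;
\item[(c)] $(t-1-p)|H| \leq (t-1)\,\omega(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each vertex of $T$ has degree $q$ and is adjacent to all of $H$, so a coloring with a repeat on $H$ would extend greedily to $G$. This proves (a).

Fix a $q$-coloring of $G-T$. Exactly $q-|H| = t-1$ colors are unused on $H$. For $x \in H$, let $S_x$ be the set of colors missing from $N[x] \setminus T$, so that
\[ |S_x| \geq q-(q+p+1-t) = t-1-p. \]
We may recolor $x$ with any color in $S_x$, and may do so at two nonadjacent vertices at once. By (a), then, each $S_x$ lies among the $t-1$ unused colors, and nonadjacent vertices have disjoint sets. Now $H$ has two nonadjacent vertices, as otherwise $Q = K_{q+1}$ and $G=Q$. Hence $2(t-1-p) \leq t-1$, which gives (b). Also each unused color lies in at most $\omega(H)$ of the sets $S_x$, which gives (c).
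\end{proof}

\begin{thm}\label{Main}
Let $p \in \IN$, and let $G$ be vertex critical with $\chi(G) \geq 4$, $\Delta(G) \leq \chi(G)-1+p$ and $\omega(\HH(G)) \leq \frac{\chi(G)+1}{p+1}-2$. Then $G$ is complete or $G=O_5$.
\end{thm}

\begin{proof}
We use induction on $|G|$. Suppose that $G$ is not complete, and put $q := \chi(G)-1$ and $h := \omega(\HH(G))$. By Brooks' theorem there is a high vertex, so $h,p \geq 1$. The bound on $h$ reads $q \geq (p+1)h+2p$, so \eqref{Setting} holds. Take $T$ and $Q$ from Corollary \ref{Structure} and put $H := Q \setminus T$. Then
\[ |T| = q+1-|H| \geq q+1-(p+1)h \geq 2p+1. \]
By Lemma \ref{Recolor}(b), equality holds throughout. Lemma \ref{Recolor}(c) now gives $p(p+1)h \leq 2ph$, so $p=1$. Thus $|T|=3$, $q=2h+2$, and $H$ is the union of two disjoint cliques $H_1,H_2$ of size $h$.

For $u \in H$ put $X_u := N(u) \setminus Q$. Then
\begin{equation}\label{Outside}
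|X_u| \leq (q+1)-3-(h-1) = h+1,
\end{equation}
with equality only if $u$ has no neighbor in the other clique.

\smallskip
\noindent\textbf{Claim.} \emph{If $x \in H_1$ and $y \in H_2$ are nonadjacent, then $X_x \cup X_y$ is a clique of size $q$.}
\smallskip

In $G-T$, identify $x$ and $y$ to a vertex $z$. By Lemma \ref{Recolor}(a) the result is not $q$-colorable, so it has a vertex critical induced subgraph $Z$ with $\chi(Z)=q+1$. As $G$ is vertex critical, $z \in Z$. The other vertices of $H$ now have degree at most $q-2$, so they are not in $Z$. Hence $N_Z(z) \subseteq X_x \cup X_y$. Since $d_Z(z) \geq q$, it follows from \eqref{Outside} that $N_Z(z) = X_x \cup X_y$ and that $z$ is low in $Z$. No other degree has increased, so $\HH(Z) \subseteq \HH(G)$, and by induction $Z$ is complete or $O_5$. If $Z=O_5$, then $h=1$; but $z$ has a high neighbor in $Z$, which forms an edge of $\HH(G)$ with $x$ or $y$. So $Z$ is complete, proving the claim.

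Fix such a pair $x,y$, which exists by Lemma \ref{Recolor}(b). By the claim and \eqref{Outside}, $X_x$ and $X_y$ are disjoint cliques of size $h+1$, and $x$ has no neighbor in $H_2$. Pick low vertices $a \in X_x$ and $b \in X_y$. For every $y' \in H_2$, the claim gives $N[a] = X_x \cup X_{y'} \cup \{x\}$, so $b \in X_{y'}$. Thus $b$ is adjacent to all of $H_2$, and $q = d(b) \geq (q-1)+h$. Hence $h=1$ and $q=4$. Now $Q \cup X_x \cup X_y$ induces $O_5$, and by criticality this is all of $G$.
\end{proof}

Rabern \cite{Rabern} asked what happens between the hypothesis of Theorem \ref{Main} and the weaker condition \eqref{Setting}. The same two inequalities show that nothing new appears before the boundary. This extends the range of Theorem \ref{Main} when $p \geq 3$.

\begin{cor}\label{Strict}
Let $p \in \IN$, and let $G$ be vertex critical with $\chi(G) \geq 4$, $\Delta(G) \leq \chi(G)-1+p$ and $\omega(\HH(G)) < \frac{\chi(G)-1}{p+1}-1$. Then $G$ is complete.
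\end{cor}

\begin{proof}
Suppose not, and define $q,h$ as above. Again $h,p \geq 1$ and \eqref{Setting} holds, so we get $T$ and $H$ as before. Put $s := |T|-1-p$. Then
\[ (p+1)h \geq |H| = q-p-s > (p+1)h+1-s, \]
so $s>1$, while $s \leq p$ by Lemma \ref{Recolor}(b). Therefore
\[ s|H| > s\bigl((p+1)h+1-s\bigr) = (s+p)h + (s-1)(ph-s) \geq (s+p)h, \]
contrary to Lemma \ref{Recolor}(c).
\end{proof}

The strict inequality is needed for every $p \geq 1$, since $O_{2p+3}$ has $\chi = 2p+3$, $\Delta = 3p+2$ and independent high vertices.

\begin{question}
Let $p \geq 2$. If equality is allowed in the bound on $\omega(\HH(G))$ in Corollary \ref{Strict}, is $O_{2p+3}$ the only noncomplete graph that appears?
\end{question}

\end{document}
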